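# The critical velocity of the rebound-through transition of bright-bright solitons in two species condensates

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that colliding bright solitons of two mutually repelling condensates undergo a rebound-through transition, and we locate it for weak repulsion. The full coupled Gross-Pitaevskii equations are treated, with equal coefficients and with or without a weak harmonic trap. For every strength $\beta$ of the repulsion, solitons below an explicit energy never exchange order, and fast solitons pass through each other. For small $\beta$ and symmetric collisions there is exactly one critical wave number $k_*$, at which the solitons merge and stay together forever. For untrapped solitons launched far apart, $k_*^2=\beta(2-\beta)/3$ up to an exponentially small error. The corrections due to the trap and to the initial separation are also obtained.

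**PACS:** 05.45.Yv, 03.75.Lm, 03.75.Mn

**Keywords:** bright-bright solitons • critical velocity • slow manifold

## 1. Introduction

Bright solitons have been produced in attractive Bose-Einstein condensates [1, 2]. When two species each carry one, the interspecies interaction governs the collision of the pair. He, Wang and Ding [3] considered a repulsive interaction. They derived an effective potential for rigid solitons. Their simulations showed a rebound collision (RC) at low speed and a through collision (TC) at higher speed, with an outcome that also depends on the initial separation. They gave no formula for the threshold. Reflection also appears in the simulations of Ref. [4].

The rigorous results on this non-integrable system in Refs. [4–6] construct solitons that move apart, and do not describe the collision. For attractive coupling, a critical velocity for capture was derived within a reduced system of ordinary differential equations [7]. For a single field there are theorems on fast collisions [8] and on slow solitons in weak external potentials [9, 10]. The closest is that of Bambusi and Maspero [10]. For a potential of size $\epsilon$ in three dimensions, they control the mechanical energy to $O(\epsilon^{3/2})$, and their description of the orbit excludes critical energies.

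To our knowledge, it has not been proved that the rebound-through transition occurs in the field equations, or that it occurs at a single speed. We prove that both regimes exist at every coupling (Theorems 1 and 2). Our main result, Theorem 3, decides the outcome for every initial speed at weak coupling. For distant untrapped solitons, the rigid-soliton potential predicts $k_*^2=2\beta/3$. We show that

$$k_*^2=\frac{2\beta}{3}-\frac{\beta^2}{3}+O\big(e^{-c/\sqrt\beta}\big),$$

so the expansion in powers of $\beta$ terminates at second order.

## 2. Model

We take the equal-coefficient case of the model of Ref. [3], with $g_{11}=g_{22}=2$ and $g_{12}=2\beta>0$:

$$i\partial_t\psi_j+\partial_x^2\psi_j+2|\psi_j|^2\psi_j-2\beta|\psi_{3-j}|^2\psi_j-\Omega^2x^2\psi_j=0,\qquad j=1,2. \tag{1}$$

Here $\Omega\ge0$ and $\int|\psi_j|^2dx=2$. The conserved energy is

$$E=\int\Big[\sum_j\big(|\partial_x\psi_j|^2+\Omega^2x^2|\psi_j|^2-|\psi_j|^4\big)+2\beta|\psi_1|^2|\psi_2|^2\Big]dx .$$

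Let $\langle f,g\rangle=\mathrm{Re}\int f\bar g$, and let $\Sigma$ be the space with norm $\|f\|^2=\|f\|_{H^1}^2+\Omega^2\|xf\|_2^2$. One has $\|fg\|\le C\|f\|_{H^1}\|g\|$, and Eq. (1) is globally well posed in $\Sigma^2$.

Put $Q=\operatorname{sech}$ and $\eta_z=e^{ik(x-a)}Q(x-a)$ for $z=(a,k)$. This soliton has velocity $2k$. As in Ref. [3], we launch mirror images:

$$\psi_1(x,0)=\psi_2(-x,0)=\eta_{(a_0,-k_0)}(x),\qquad a_0\ge1,\quad k_0>0. \tag{2}$$

Then $u=\psi_1$ is smooth in $(t,k_0)$ with values in $\Sigma$, and $\psi_2=\check u$, where $\check u(x)=u(-x)$. It solves $iu_t=\nabla H(u)$ with $N(u)=\frac12\|u\|_2^2=1$, where

$$H=\frac E4=H_0+\frac12\int\big(\Omega^2x^2|u|^2+\beta|u|^2|\check u|^2\big),\qquad H_0=\frac12\int\big(|u_x|^2-|u|^4\big).$$

Direct integration gives the rigid-soliton energy

$$H(\eta_z)=-\frac13+\frac{\pi^2\Omega^2}{12}+k^2+W(a),\qquad W(a)=\Omega^2a^2+2\beta\,\frac{2a\cosh2a-\sinh2a}{\sinh^32a}. \tag{3}$$

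We define the position $x_1(t)$ of the first soliton as the unique root of $\int\tanh(x-x_1)|u|^2dx=0$. It obeys

$$\dot x_1=\frac{2\int Q^2(x-x_1)\,\mathrm{Im}(\bar uu_x)\,dx}{\int Q^2(x-x_1)|u|^2dx}. \tag{4}$$

Let $T$ be the first positive time with $|x_1|=a_0$, or $\infty$ if there is none. The collision is an **RC** if $x_1(T)=a_0$ and a **TC** if $x_1(T)=-a_0$.

We use two classical facts [11, 12].

* **(F1)** $\langle(H_0''(Q)+1)f,f\rangle\ge c\|f\|_{H^1}^2$ whenever $f$ is orthogonal to $Q$, $iQ$ and $xQ$.
* **(F2)** If $N(u)=1$, then $H_0(u)\ge-1/3$. When $H_0(u)+1/3$ is small, $u$ lies within $C(H_0(u)+1/3)^{1/2}$ in $H^1$ of some $e^{i\theta}Q(\cdot-a)$.

## 3. Variational bound

To exchange order, the two densities must at some time share a median. We bound the energy of all such states by a completion of squares of Bogomolny type [13]. This section needs neither symmetric data nor small parameters.

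**Theorem 1.** *Let $b=\min(\beta,1/2)$. If $|\psi_1|^2$ and $|\psi_2|^2$ have a common median, then*

$$E\ge-\tfrac43+2b(1-b). \tag{5}$$

*For $\beta\ge1/2$ and $\Omega=0$, the resulting constant $-5/6$ is optimal. Along a solution with smaller energy than (5), the medians keep their order for all time.*

*Proof.* Put $r_j=|\psi_j|$ and $f_j(x)=\int_{-\infty}^xr_j^2-1$. Integration by parts gives

$$0\le\sum_j\int\big[\partial_xr_j+(f_j-bf_{3-j})r_j\big]^2=\int\Big[\sum_j\big((\partial_xr_j)^2-r_j^4\big)+2br_1^2r_2^2\Big]+J\le E+J,$$

where $J=\sum_j\int(f_j-bf_{3-j})^2df_j$. Set $s=(f_1+f_2)/2$ and $p=(f_1-f_2)/2$. Then $p$ is a 1-Lipschitz function of $s\in[-1,1]$ with $p(\pm1)=0$. Another integration by parts yields

$$J=\tfrac43(1-b)^2+4b(1+b)\int_{-1}^1p^2ds .$$

A common median means $p(0)=0$. Hence $|p|\le\mathrm{dist}(s,\mathbb Z)$ and $\int p^2ds\le1/6$, which proves (5).

For optimality take $\psi_2=Q$, and let $\psi_1$ be the normalized sum of $\frac12Q((x-l)/2)$ and $\frac12Q((x+l)/2)$. As $l\to\infty$, $E\to-\frac23-\frac2{12}=-\frac56$.

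Finally, consider the times at which $f_1<0<f_2$ somewhere, and the times at which $f_2<0<f_1$ somewhere. These two sets are open and disjoint. Below the bound (5) they cover $\mathbb R$, so one of them is empty. ∎

For the data (2), the solitons therefore never exchange order if

$$k_0^2+W(a_0)+\pi^2\Omega^2/12<b(1-b)/2 .$$

The slow collision in Fig. 5(a) of Ref. [3] corresponds to $\beta=1$, $k_0=0.2$ and $a_0=2.84$. These values satisfy the condition for all $\Omega^2\le0.009$.

## 4. The effective interaction between two solitons

To locate the threshold we must include the deformation of each soliton by the other. Fix $\gamma>0$, write $\hat a=\min(|a|,1)$, and assume

$$1\le a_0\le\beta^{-1/2},\qquad W(0)-W(a)\ge\gamma\beta\hat a^2\quad\text{for }|a|\le a_0. \tag{6}$$

The second condition says that the solitons start below the top of a nondegenerate barrier. It holds automatically for $\Omega=0$ and small $\gamma$. Since $W(0)=2\beta/3$, it implies $\Omega^2a_0^2\le\beta$.

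Fix $M\ge3$ and let $\mathcal D=\{z:|k|\le M\sqrt\beta,\ \Omega|a|\le M\sqrt\beta\}$. In this section $\beta$ is small. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\gamma$ and $M$, and $o(1)$ refers to $\beta\to0$. We write $\partial=(\partial_a,\partial_k)$.

### Deformed solitons

The following iteration adapts the slow-manifold method of MacKay [14] and of Kristiansen and Wulff [15].

**Lemma 1.** *There are analytic functions $\Phi=\eta_z+w\in\Sigma$, $R\in\Sigma$, $\Theta\in\mathbb R$ and $V=(A,B)\in\mathbb R^2$ on $\mathcal D$ such that $N(\Phi)=1$ and*

$$\nabla H(\Phi)+\Theta\Phi=iV\cdot\partial\Phi+R. \tag{7}$$

*With $h=H(\Phi)$, $\sigma=\langle i\partial_a\Phi,\partial_k\Phi\rangle$ and $r=e^{-c_1/\sqrt\beta}$ for some $c_1>0$, the following hold.*

*(a) The quantities $w$, $\Theta-1$ and $A-2k$ are $O(\beta)$, while $B+W_a=O(\beta^{3/2})$ and $h-H(\eta_z)=O(\beta^2)$. These bounds may be differentiated, each $\partial_k$ costing a factor $\beta^{-1/2}$. Moreover $\|w\|\lesssim\Omega^2+\beta e^{-2|a|}$.*

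*(b) $R$ and $\partial R$ are $O(r)$, $\sigma=1+O(\sqrt\beta)$, and $\sigma V=(h_k,-h_a)+O(r)$.*

*(c) $\Phi(-z)=\check\Phi(z)$ and $\Phi(a,-k)=\overline{\Phi(a,k)}$. Also $V(0)=0$ and $R(0)=0$, so $\Phi(0)$ is an exact stationary state with overlapping species. Its energy is*

$$h(0)=-\frac{(1-\beta)^2}{3}+\frac{\pi^2\Omega^2}{12(1-\beta)^2}+O(\Omega^4). \tag{8}$$

*Proof.* Regard $\Sigma$ as a real space and complexify it. Fix a small $\kappa>0$. Let $\mathcal D_l$ be the union of the complex polydiscs with radii $(l\kappa,l\sqrt\beta)$ centred in $\mathcal D$.

Take $z\in\mathcal D_1$ and $p=(p_a,p_k)$ with $\|p_a\|\le\sqrt\beta$ and $\|p_k\|\le\kappa$. We solve for $Y=(w,\Theta,A,B,\Lambda)$ the system

$$\begin{gathered}\nabla H(\eta+w)+\Theta(\eta+w)-iV\cdot(\partial\eta+p)+\Lambda i\eta=0,\\ N(\eta+w)=1,\qquad\langle w,i\eta\rangle=\langle w,i\partial_a\eta\rangle=\langle w,i\partial_k\eta\rangle=0,\end{gathered} \tag{9}$$

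where the first equation is in $\Sigma^*$. Since $\nabla H_0(\eta)=-(1+k^2)\eta+2ki\partial_a\eta$, the residual at $Y_0=(0,\,1+k^2-\Omega^2a^2,\,2k,\,-2\Omega^2a,\,0)$ is

$$\Omega^2(x-a)^2\eta+2\beta|\check\eta|^2\eta-i(2kp_a-2\Omega^2ap_k).$$

It is $O(\beta)$. For $p=0$ it is $O(m)$, where $m=\Omega^2+\beta e^{-2|\mathrm{Re}\,a|}$.

Within distance $\kappa$ of $Y_0$, the derivative of (9) is $O(\kappa+\sqrt\beta)$-close to a fixed operator. That operator is $H_0''(Q(y))+1+\Omega^2x^2$, with $y=x-\mathrm{Re}\,a$, bordered by the four orthogonal vectors $Q,iQ,iQ_y,yQ$. By (F1) and the Lax-Milgram lemma it has a uniformly bounded inverse. The contraction principle therefore gives a locally unique solution $Y=Y_0+O(\beta)$, analytic in $(z,p)$. Since $A=O(\sqrt\beta)$ and $B=O(\beta)$,

$$\|w(p)-w(\tilde p)\|\lesssim\sqrt\beta\,\|p_a-\tilde p_a\|+\beta\|p_k-\tilde p_k\|.$$

Define $w_0=0$ and $w_{j+1}=w(\partial w_j)$. Put $s=C_1\sqrt\beta$ and $d_j=\sup_{\mathcal D_{1-js}}\|w_j-w_{j-1}\|/m$. Then $d_1\lesssim1$. On $\mathcal D_{1-(j+1)s}$, Cauchy's estimates give

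$$d_{j+1}\lesssim\frac{d_j}{C_1},\qquad \beta^{-1/2}\|\partial_aw_j\|+\|\partial_kw_j\|\lesssim\frac1{C_1}\sum_{i\le j}d_i .$$

For large $C_1$, induction shows that each $\partial w_j$ is an admissible $p$ and that $d_{j+1}\le d_j/2$. Stop at $n=\lfloor1/(4s)\rfloor$ and take $w=w_n$. Then $\|w\|\lesssim m$, and (7) holds with

$$R=-iV\cdot\partial(w_n-w_{n-1})-\Lambda i\eta .$$

Gauge invariance and $N(\Phi)=1$ imply $\langle R,i\Phi\rangle=0$. Hence $|\Lambda|$ and $\|R\|$ are bounded by $C\|V\cdot\partial(w_n-w_{n-1})\|\lesssim2^{-n}$ on $\mathcal D_{1/2}$. Pairing (7) with $\partial\Phi$, and using $\langle i\partial_a\eta,\partial_k\eta\rangle=1$, gives (b).

Expanding $H+(1+k^2)N$ about $\eta$, with $\langle w,i\partial_a\eta\rangle=0$, gives $h-H(\eta)=O(\beta^2)$. The bound on $B$ then follows from (b). All these bounds hold on $\mathcal D_{1/2}$, so Cauchy's estimates complete (a).

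Reflection and conjugation are symmetries of the iteration. By local uniqueness they give the identities in (c) and $V(-z)=-V(z)$. Thus $V(0)=0$, and so $R(0)=0$.

Finally let $g=1-\beta$ and $\phi=\sqrt g\,Q(gx)$. At $z=0$, the point $(\phi-Q,g^2,0,0,0)$ solves (9) up to the residual $\Omega^2x^2\phi$. Therefore $\|\Phi(0)-\phi\|\lesssim\Omega^2$. As $\Phi(0)$ is a critical point of $H$ at fixed $N$, we get $h(0)=H(\phi)+O(\Omega^4)$. This is (8). ∎

### Equations of motion

Set $c=c_1/4$ and

$$\delta=\Omega^2+\beta e^{-2a_0}+e^{-c/\sqrt\beta},\qquad\tau=\beta^{-1/2}\big(a_0+\log(1/\delta)\big). \tag{10}$$

Then $r\le\delta^4$. By (6) we also have $\delta a_0^2\lesssim\beta$, $\beta\tau\lesssim1$ and $\delta\tau=o(1)$.

Let $k_0\le(M-2)\sqrt\beta$. We use a symplectically orthogonal decomposition, as in Ref. [16]:

$$u=e^{i\theta}(\Phi(z)+\varepsilon),\qquad\langle\varepsilon,i\Phi\rangle=\langle\varepsilon,i\partial_a\Phi\rangle=\langle\varepsilon,i\partial_k\Phi\rangle=0. \tag{11}$$

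The implicit function theorem provides it at $t=0$, with $z=(a_0,-k_0)+O(\delta)$ and $\|\varepsilon\|\lesssim\delta$. It continues smoothly while $\varepsilon$ is small and $z$ is interior to $\mathcal D$.

Conservation of $N$ gives $\langle\varepsilon,\Phi\rangle=-N(\varepsilon)$. Expanding $H+\Theta N$ gives

$$H(u)-h(z)=\langle R,\varepsilon\rangle+\tfrac12\langle(H''(\Phi)+\Theta)\varepsilon,\varepsilon\rangle+O(\|\varepsilon\|^3)\ge c_2\|\varepsilon\|^2-C\|R\|^2. \tag{12}$$

The remainder is a polynomial in $\varepsilon$, and the inequality follows from (F1). In particular $k^2+W(a)+c_2\|\varepsilon\|^2\le k_0^2+\beta$. Hence (11) persists for all time, with $\|\varepsilon\|\lesssim\sqrt\beta$.

Put $\mu=\dot\theta-\Theta$ and $\nu=\dot z-V$. Let $F=\nabla H(\Phi+\varepsilon)-\nabla H(\Phi)-H''(\Phi)\varepsilon$, so that $\|F\|\lesssim\|\varepsilon\|^2$. Then

$$i\varepsilon_t=(H''(\Phi)+\Theta)\varepsilon+F+\mu(\Phi+\varepsilon)-i\nu\cdot\partial\Phi+R. \tag{13}$$

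Pair (13) with $\Phi$ and with $\partial_j\Phi$, for $j=a,k$. Using the time derivative of (11) and the $z$-derivative of (7), we obtain

$$\mu\langle\Phi+\varepsilon,\Phi\rangle-\langle i\nu\cdot\partial\Phi,\Phi\rangle=-\langle(H''(\Phi)+\Theta)\varepsilon+F+R,\Phi\rangle,$$

$$\langle i\nu\cdot\partial\Phi,\partial_j\Phi\rangle+\langle\varepsilon,i\nu\cdot\partial\partial_j\Phi\rangle=\partial_j\Theta\,N(\varepsilon)+\langle F+\mu\varepsilon+R,\partial_j\Phi\rangle+\langle\varepsilon,\partial_jR\rangle .$$

Since $\sigma$ is close to 1, this linear system gives

$$|\mu|\lesssim\|\varepsilon\|+r,\qquad|\nu|\lesssim\|\varepsilon\|^2+r. \tag{14}$$

From now on a single prime denotes $\partial/\partial k_0$ at fixed $t$. Initially $z'$ and $\varepsilon'$ are $O(1)$. Differentiate the same linear system and the equality in (12). Whenever $\|\varepsilon\|\lesssim\delta$, this gives

$$|\mu'|\lesssim\|\varepsilon'\|+\delta|z'|,\qquad|\nu'|+|h'-2k_0|\lesssim\delta\|\varepsilon'\|+\delta^2|z'|, \tag{15}$$

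where $h'=h_aa'+h_kk'$. The only large coefficient that arises, $\partial^3\Phi=O(\beta^{-1/2})$, is multiplied by $\varepsilon\nu$ and is absorbed.

### Radiation

Let $L=H_0''(\eta_z)+\Omega^2x^2+1+2ik\partial_x$.

**Lemma 2.** *(a) If $\|\varepsilon(t_0)\|\lesssim\delta$, then $\|\varepsilon\|\lesssim\delta$ on any following interval of length $O(\tau)$.*

*(b) While $\|\varepsilon\|\lesssim\delta$, the quantity $P=\langle L\varepsilon',\varepsilon'\rangle$ satisfies*

$$c_3\|\varepsilon'\|^2-C\delta^2|z'|^2\le P\le C\|\varepsilon'\|^2,\qquad|\dot P|\lesssim\|\varepsilon'\|\big(\beta\|\varepsilon'\|+\delta|z'|\big).$$

*Proof.* Suppose that $i\xi_t=(L-2ik\partial_x)\xi+\tilde\mu\eta_z+f$. Then

$$\frac d{dt}\langle L\xi,\xi\rangle=\langle(L_t+2kL_x)\xi,\xi\rangle-2\tilde\mu\langle\xi,L(i\eta_z)\rangle-2\langle L\xi,if\rangle,$$

where $L_t$ and $L_x$ are obtained by differentiating the coefficients of $L$.

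By (14), $\dot a-2k$ and $\dot k$ are $O(\beta)$, and hence so is $(\partial_t+2k\partial_x)\eta_z$. The trap contributes at most $C|k|\Omega\|\xi\|^2\lesssim\beta\|\xi\|^2$. Also $L(i\eta_z)=(\Omega^2x^2-k^2)i\eta_z=O(\beta)$. Thus

$$\Big|\frac d{dt}\langle L\xi,\xi\rangle\Big|\lesssim\|\xi\|\big(\beta\|\xi\|+\beta|\tilde\mu|+\|f\|\big). \tag{16}$$

The operator $H''(\Phi)+\Theta-(L-2ik\partial_x)$ contains no derivatives and has norm $O(\beta)$ on $\Sigma$. So (13) has the required form, with $\tilde\mu=\mu$ and $\|f\|\lesssim\beta\|\varepsilon\|+\|\varepsilon\|^2+r$.

By (F1) and (11), $y=\langle L\varepsilon,\varepsilon\rangle^{1/2}\asymp\|\varepsilon\|$. Therefore $\dot y\lesssim(\beta+y)y+r$. Since $\beta\tau\lesssim1$ and $\delta\tau=o(1)$, part (a) follows by Gronwall's inequality and continuity.

By (15), the $k_0$-derivative of (13) has the same form, with $\tilde\mu=\mu'$ and $\|f\|\lesssim\beta\|\varepsilon'\|+\delta|z'|$. The differentiated constraints show that the products of $\varepsilon'$ with $\Phi$, $i\Phi$ and $i\partial_k\Phi$ are $O(\delta|z'|+\delta\|\varepsilon'\|)$. Now (F1) and (16) give (b). ∎

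## 5. The collision properties of the soliton pair

We first treat high speeds, for arbitrary coupling.

**Theorem 2.** *There is an absolute constant $K\ge1$ with the following property. For every $\beta>0$, $a_0\ge1$ and $\Omega\le1/K$, the collision is a TC if $k_0\ge K(\sqrt\beta+\beta a_0+\Omega a_0)$.*

*Proof.* Let $\dot{\bar a}=2\bar k$ and $\dot{\bar k}=-2\Omega^2\bar a$, starting from $(a_0,-k_0)$. Write $u=e^{i\vartheta+i\bar ky}\psi(y,t)$, with $y=x-\bar a$ and $\dot\vartheta=\bar k^2-\Omega^2\bar a^2$. Then $\psi(y,0)=Q$ and

$$i\psi_t=\nabla H_0(\psi)+\Omega^2y^2\psi+v\psi,\qquad v=2\beta|\psi(-y-2\bar a)|^2 .$$

Let $D=H_0(\psi)+\frac13+\frac12\Omega^2\|y\psi\|_2^2$ and $j=\mathrm{Im}(\bar\psi\psi_y)$. Then $D(0)=\pi^2\Omega^2/12$ and $\dot D=-\int v_yj$. Applying (F2) to $|\psi|$ gives $\|j/|\psi|\|_2^2\le2D$. While $D$ is small, (F2) and (4) therefore give

$$|\dot D|\le4\beta\|u\check u\|_\infty\|\psi_y\|_2\sqrt{2D}\le C\beta\big(e^{-2|x_1|}+\sqrt D\big)\sqrt D,\qquad\dot x_1=2\bar k+O(\sqrt D).$$

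For $t\le2a_0/k_0$ we have $\bar k=-k_0(1+O(K^{-2}))$. Hence $\dot x_1\le-3k_0/2$ as long as $\sqrt D$ is below a small absolute multiple of $\min(1,k_0)$. During that time Gronwall's inequality gives

$$\sqrt D\le C(\Omega+\beta/k_0)e^{C\beta a_0/k_0}\le CK^{-1}\min(1,k_0).$$

For large $K$ the assumption on $D$ thus persists, and $x_1$ decreases to $-a_0$. ∎

We now come to the main result.

**Theorem 3.** *For each $\gamma>0$ there are $\beta_0,c,C>0$ with the following property. Let $0<\beta\le\beta_0$, assume (6), and define $\delta$ by (10). Let $k_b>0$ be the wave number at which the data (2) have the energy of the overlapped stationary state $\Phi(0)$. Then there is $k_*$ with $0\le k_*^2-k_b^2\le C\delta^2$ such that:*

1. *If $k_0<k_b$, the solitons never cross: $x_1(t)>0$ for all $t$.*
2. *If $k_b\le k_0<k_*$, the collision is an RC.*
3. *If $k_0=k_*$, the solitons are captured: $T=\infty$, and $\inf_\theta\|u-e^{i\theta}\Phi(0)\|\le C\delta/\sqrt\beta$ for all large $t$.*
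4. *If $k_0>k_*$, the collision is a TC.*

*The critical wave number satisfies*

$$\boxed{\,k_*^2=\frac{\beta(2-\beta)}3\Big[1+\frac{\pi^2\Omega^2}{4(1-\beta)^2}\Big]-W(a_0)+O(\delta^2).\,} \tag{17}$$

*In particular, for $\Omega=0$ and $a_0=\beta^{-1/2}$, the difference $k_*^2-\beta(2-\beta)/3$ is exponentially small in $\beta^{-1/2}$.*

*Proof.* Theorem 2 covers $k_0\ge3K\sqrt\beta$. For the remaining values we use Section 4 with $M=3K+2$.

Put $G(a)=h(0)-h(a,0)$ and $\Delta=H(u)-h(0)=k_0^2-k_b^2$. By Lemma 1, $h$ is even in each variable. Together with (6), this gives $k_b^2\asymp\beta$, $k_b^2\le\beta$ and, for $|a|\le a_0+\sqrt\beta$,

$$h(z)-h(0)=k^2(1+O(\beta))-G(a),\qquad G(a)\asymp\beta\hat a^2. \tag{18}$$

*Step 1: below the barrier.* Suppose that $x_1=0$ at some time. The position of $\Phi(a,k)$ vanishes at $a=0$ by Lemma 1(c), and its $a$-derivative is $1+O(\beta)$. Hence $|a|\lesssim\|\varepsilon\|$. Since $R(0)=0$, we also have $\|R\|\lesssim r|z|$. Equations (12) and (18) then give

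$$\Delta\ge\tfrac12k^2+c_2\|\varepsilon\|^2-C\beta a^2-Cr^2|z|^2\ge0 .$$

This proves statement 1.

*Step 2: above the barrier.* While $t\le T$ and $\|\varepsilon\|\lesssim\delta$, we have $x_1=a+O(\beta)$, $\dot x_1=2k+O(\beta)$, and

$$k^2(1+O(\beta))=G(a)+\Delta+O(\delta^2),\qquad\dot a=2k(1+o(1))+O(\delta^2). \tag{19}$$

Wherever the right side of the first relation is at least $(G+\delta^2)/2$, the sign of $k$ cannot change, and

$$|\dot a|\ge c_4\big(\sqrt\beta\,\hat a+\delta\big). \tag{20}$$

At this speed the whole range of $a$ is crossed within a time $C_2\tau$. The constants $c_4$ and $C_2$ depend only on $\gamma$. Apply Lemma 2(a) on $[0,C_2\tau]$, which fixes the constants in (19).

Now choose $C_3$ so large that (20) applies throughout when $\Delta\ge C_3\delta^2$. Then $a$ decreases, and so does $x_1$ wherever $|a|\ge1/2$. The collision is a TC.

It remains to study the compact interval $I=\{k_0>0:|\Delta|\le C_3\delta^2\}$.

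*Step 3: the possible outcomes in $I$.* Put $\rho=C_4\delta/\sqrt\beta$, with $C_4$ large. Then (20) holds for $a\ge\rho$, so $a$ decreases to $\rho$ within the time $C_2\tau$. We say that the solution then enters the core, and that it leaves the core when $|a|$ next equals $2\rho$. In the core, (12) and (18) give

$$\|\varepsilon\|^2+k^2\lesssim|\Delta|+G(a)+r^2\lesssim\delta^2,$$

however long the solution stays there. If it never leaves, it is captured in the sense of statement 3.

To follow a solution that leaves, we use an ejection argument of the kind developed in Ref. [17]. Define

$$\lambda^2=-2W_{aa}(0)\asymp\beta,\qquad U=a+2k/\lambda,\qquad S=a-2k/\lambda,\qquad a_*=\beta^{1/3}.$$

Note that $\rho=o(a_*)$. For $|a|\le a_*$, energy conservation gives $|U|+|S|\lesssim a_*$. If also $\|\varepsilon\|\lesssim\delta$, then Lemma 1 and (14) give

$$\dot U=\lambda U+o(\lambda)(|U|+|S|+\rho),\qquad\dot S=-\lambda S+o(\lambda)(|U|+|S|+\rho). \tag{21}$$

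Suppose that the solution leaves at $a=2\rho$. Then $\dot a\ge0$, so $k\ge-C\delta^2$, and therefore $U\ge\rho$ and $|S|\le2U$. Apply Lemma 2(a) from this time.

By (21) both inequalities persist, $\dot U\ge\lambda U/2$, and $\frac d{dt}(S/U)=-2\lambda S/U+o(\lambda)$. Hence $|a|$ reaches $a_*$ within a time $O(\tau)$. At that moment $S=o(U)$, because $a_*/\rho\to\infty$. So $a=a_*$, $U=(2+o(1))a_*$ and $k>0$. By (20) the soliton then returns to $a_0$ within a further time $O(\tau)$, and the collision is an RC.

In the same way, leaving at $a=-2\rho$ gives $U<0$ and a TC. In both cases $\dot x_1(T)\ne0$, so the RC values and the TC values form relatively open subsets of $I$. In all three cases $\|\varepsilon\|\lesssim\delta$ on $[0,T)$.

*Step 4: dependence on $k_0$ during the approach.* Let $k_0\in I$, and let $t_1$ be the first time with $a=a_*$. On $[0,t_1]$,

$$|A|\asymp|h_k|\asymp|\dot a|\asymp\sqrt\beta\,\hat a,\qquad|h_a|\lesssim\beta\hat a .$$

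Assume provisionally that $\chi=\delta\|\varepsilon'\|+\delta^2|z'|\le\beta^{3/5}$, which is true at $t=0$. Then $h'=2k_0+o(\sqrt\beta)$ by (15). From $\dot z=V+\nu$ and Lemma 1(b),

$$A^2\frac d{dt}\frac{a'}A=A_k(Ak'-Ba')+A\nu_a'-a'\,\nu\cdot\partial A=\frac{A_kh'}\sigma+O(\chi)=O(\sqrt\beta).$$

Integrating with $a$ as the variable gives $|a'/A|\lesssim\beta^{-1}(a_0+\hat a^{-2})$. Combining this with $h'=h_aa'+h_kk'$, we get

$$|a'|+|k'|/\lambda\lesssim\beta^{-1/2}(a_0\hat a+1/\hat a). \tag{22}$$

Thus $\int|z'|dt\lesssim\beta^{-1}(a_0^2+1/a_*)$. Since $\beta t_1\lesssim1$ and $\delta a_0^2\lesssim\beta$, Lemma 2(b) and Gronwall's inequality yield

$$\sup\|\varepsilon'\|\lesssim1+\delta\int|z'|dt+\delta\sup|z'|\lesssim\beta^{-1/3}.$$

So $\chi\lesssim\beta^{2/3}$, and the provisional assumption holds up to $t_1$.

At $t_1$ we have $h_a=-\frac12\lambda^2a_*(1+o(1))$ and, by (19), $h_k=-\lambda a_*(1+o(1))$. The right side of (22) is $O(\beta^{-5/6})$ there. Hence

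$$2k_0(1+o(1))=h'=-\tfrac12\lambda^2a_*\big(U'+o(\beta^{-5/6})\big),$$

so that $-U'\asymp\beta^{-5/6}$. For a fixed $C_5\ge1$, we therefore have at $t_1$

$$U'<0,\qquad|S'|\le C_5|U'|,\qquad P\le\sqrt\beta\,U'^2. \tag{23}$$

*Step 5: monotonicity near the top of the barrier.* We show that (23) persists until $|a|$ returns to $a_*$. While it holds, Lemma 2(b) gives $\|\varepsilon'\|\lesssim\beta^{1/4}|U'|$, and (15) gives $|\nu'|\lesssim\beta^{5/4}|U'|$. By Lemma 1,

$$A_a,\ B_k=O(\beta),\qquad A_k=2+o(1),\qquad B_a=\tfrac12\lambda^2(1+o(1)).$$

It follows that

$$\dot U'=\lambda(1+o(1))U',\qquad\dot S'=-\lambda S'+o(\lambda)|U'|,\qquad|\dot P|\lesssim\beta^{5/4}U'^2=o\big(\lambda\sqrt\beta\,U'^2\big).$$

No inequality in (23) can therefore fail. Moreover $U'$ is negative and grows exponentially in modulus, uniformly for $k_0\in I$.

*Step 6: uniqueness.* Let $k_c\in I$ be a captured value, and let $k_0\in I$ be slightly larger. By continuity, all the solutions with parameters in $[k_c,k_0]$ are in the core at a common time.

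Follow them until one of them first has $|a|=a_*$. Up to then $U$ is bounded, while its derivative in the parameter is negative and grows exponentially. This moment therefore comes in finite time, and the solution concerned has $|U|\ge a_*$ by Step 3.

At that moment $U$ is decreasing in the parameter, and $U(k_c)=O(\rho)$. The solution concerned must thus have $U\le-a_*$, and so $U(k_0)\le-a_*$ as well. By Step 3, $k_0$ gives a TC. The same argument shows that values in $I$ slightly below $k_c$ give an RC.

Captured values are therefore isolated, and there are finitely many. Between two consecutive ones the outcome would be constant, by openness. But it would be a TC near the left end and an RC near the right end. So there is at most one captured value.

The right end of $I$ gives a TC, and by Step 1 no value below $k_b$ does. Hence there is exactly one captured value $k_*$, and $k_*\ge k_b$. This proves statements 2–4 and the bound on $k_*^2-k_b^2$.

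Finally, $k_b^2=h(0)-H(\eta_{(a_0,0)})$. Inserting (3) and (8) gives (17). ∎

## 6. Conclusion

We have proved the rebound-through transition for the coupled field equations (1). At every repulsive coupling, slow separated solitons in a sufficiently weak trap keep their order forever, and fast solitons pass through each other.

At weak coupling a single critical speed divides the two outcomes, and at that speed the pair is captured near the overlapped state. Equation (17) gives its dependence on the coupling, the trap and the separation. Within the stated error, the threshold is highest when the solitons start at the minimum of $W$, which is the equilibrium position discussed in Ref. [3].

Theorem 3 concerns the first collision of mirror-symmetric solitons at small $\beta$, and we have not computed $\beta_0$. Uniqueness of the threshold at strong coupling, including the value $\beta=1$ simulated in Ref. [3], and for unequal species is not proved here.
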